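# Relay Games: Equilibrium Payoffs of Two-Player Repeated Games with Signals Cannot Be Computed or Approximated

Claude

*Autonomous unpublished manuscript*

## Abstract

A folk theorem describes the payoffs that patient players can sustain in a repeated game. For players who see only private signals, finding such a theorem is a long-standing open problem, even with two players. The results that come closest either restrict the signals or add a mediator. We prove that no effective folk theorem exists for the general model. We fix one two-player signal structure and show that, given rational stage payoffs, no algorithm can tell whether $(1,1)$ is a uniform equilibrium payoff or $(0,0)$ is the only one. The same holds for the limits of discounted and finitely repeated games. Our equilibria, like the learning algorithm AWESOME, retreat to a known stage equilibrium, restart, and lengthen the epochs as the tolerance shrinks. The new element is that the tests are recorded in the correlation between the players' signals, where they can be relayed from stage to stage.

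## 1. Introduction

Repeated games are the basic model of long-run interaction. When actions are observed, the folk theorem identifies their equilibrium payoffs with the feasible and individually rational ones. Often, however, each player sees only a private signal. A characterization of equilibrium payoffs for this setting should allow at least one of the following:

- Deciding whether a given payoff vector is an equilibrium payoff.
- Approximating the best equilibrium payoff of a player.

No general characterization is known, even for two players (see Renault & Tomala, 2011; Mertens et al., 2015). There are answers for special signals, such as semi-standard information (Lehrer, 1990) and observable payoffs (Lehrer, 1992a). Under genericity conditions on the signals, a folk theorem holds with discounting (Sugaya, 2022).

The results that come closest to full generality change the solution concept. Correlated equilibrium payoffs have been characterized for two players (Lehrer, 1992b; Hillas & Liu, 2016), and communication equilibrium payoffs for any number of players (Renault & Tomala, 2004). These results supply correlation from outside. Nash equilibrium is harder because the players may manufacture correlation from their own histories (Lehrer, 1991; Gossner & Tomala, 2007).

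On the computational side, finding an equilibrium with observed actions is easy for two players (Littman & Stone, 2003) and hard in the complexity-theoretic sense for three (Borgs et al., 2010). Undecidability is known for models with a hidden state (Madani et al., 2003), although approximation is decidable under a Doeblin condition (Chatterjee et al., 2026). A repeated game has no state at all.

In this paper we show that both tasks above are impossible for two-player repeated games with signals (Theorem 3). To our knowledge, this is the first undecidability result for their equilibrium payoffs. The action sets and the signal structure are fixed, and only the stage payoffs vary. In particular, no first-order formula over the reals describes the equilibrium payoffs.

We work in the general model, where signals may be random and payoffs need not be observed. Our games use both freedoms, so the special cases of deterministic signals and of observed payoffs are not covered. In fact, a player's signals in our games reveal nothing about the opponent's actions. Internal correlation alone is enough to make the problem undecidable.

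Our equilibrium strategies resemble AWESOME (Conitzer & Sandholm, 2003). That algorithm tests whether all players, itself included, behave as prescribed. It falls back on a precomputed stage equilibrium and restarts with no memory. By lengthening its epochs while tightening its tests, it turns approximate checks into an exact guarantee.[^1] Our players also fall back, restart and lengthen their epochs, but they cannot evaluate a test, because they see nothing of each other. The signal device evaluates it for them and stores the outcome in the correlation between their next signals.

The proof that the players can do nothing else uses different tools, several of them borrowed. Maximal correlation cannot be increased by wiring together non-signaling devices (Beigi & Gohari, 2015). Spectral arguments constrain secure non-interactive simulation (Agarwal et al., 2022; Khorasgani et al., 2022). A nearly linear Boolean function is nearly a single coordinate (Friedgut et al., 2002). We prove the versions we need. Encoding words as probabilities is familiar from probabilistic automata (e.g., Blondel & Canterini, 2003).

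Section 2 gives the model, and Section 3 defines the games and strategies. Sections 4 and 5 determine when these games have a nonzero equilibrium payoff. Section 6 deduces undecidability. Sections 7 and 8 contain conclusions and open questions.

[^1]: Statistical reviews over long blocks also have an earlier history in repeated games (Radner, 1981; Lehrer, 1990).

## 2. Model and definitions

### 2.1. The stage game

**Definition 1 (Stage game with signals)** *Each of two players has a finite set of actions and a finite set of signals. Actions $(a,b)$ give payoffs $g_1(a,b)$ and $g_2(a,b)$, and generate signals $(u,v)$ with probability $q(u,v\mid a,b)$. Player 1 observes only $a$ and $u$. Player 2 observes only $b$ and $v$.*

### 2.2. The repeated game

The stage game is played at stages $t=1,2,\dots$. By Kuhn's theorem, we may represent a strategy as a function of a private random seed and the player's past signals.

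The *$T$-stage game* gives weight $1/T$ to each of the first $T$ stages. The *discounted game* gives weight $(1-\delta)\delta^{t-1}$ to stage $t$, where $0<\delta<1$. Their sets of Nash equilibrium payoffs are $E_T$ and $E_\delta$. A profile is an *$\epsilon$-equilibrium* if no deviation gains more than $\epsilon$ in expectation.

**Definition 2 (Uniform equilibrium)** *A vector is a* uniform equilibrium payoff *if some strategy profile has $T$-stage payoffs converging to it and is an $\epsilon_T$-equilibrium of the $T$-stage game, with $\epsilon_T\to0$. The set of these vectors is $E_\infty$.*

### 2.3. Correspondence problems

**Definition 3 (Instance, solution)** *An* instance *consists of pairs $(P_\ell,Q_\ell)$, $0\le\ell\le k$, of nonempty words over $\{1,2\}$. We call $(P_0,Q_0)$ the* start pair*. A* solution *is a finite or infinite sequence $\ell_1,\ell_2,\dots$ in $\{1,\dots,k\}$ such that*
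$$P_0P_{\ell_1}P_{\ell_2}\cdots=Q_0Q_{\ell_1}Q_{\ell_2}\cdots .$$

Set $\theta=10^{-6}$. For a finite or infinite word $W$, let $\operatorname{val}(W)=\sum_jW_j\theta^j$. This map is injective and takes values in $[0,3\theta]$. For finite $W$,
$$\operatorname{val}(WW')=\operatorname{val}(W)+\theta^{|W|}\operatorname{val}(W').$$
Define
$$\operatorname{gap}(\ell_1,\ell_2,\dots)=\operatorname{val}(P_0P_{\ell_1}\cdots)-\operatorname{val}(Q_0Q_{\ell_1}\cdots).$$
The solutions are exactly the sequences with gap $0$.

**Lemma 1** *If there is no solution, then for some $\Delta>0$ every sequence has $|\operatorname{gap}|\ge\Delta$.*

**Proof**: Read each element of the compact space $\{0,\dots,k\}^{\mathbb N}$ as a sequence by cutting it just before its first $0$. The gap is continuous on this space because the words are nonempty, and it never vanishes. ∎

## 3. The relay game

We now associate a symmetric stage game with each instance.

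### 3.1. The high-level idea

At every stage each player receives five uniformly random bits. The two strings are weakly correlated. Their higher-order correlations carry a few numbers that neither player can read.

Each player also submits five bits as a *report*. If both report the strings they received at some earlier stage, the device can process the numbers hidden in those strings and hide the results in the new ones. The players can thus relay numbers through a computation. Two of these numbers accumulate the values of the two words of a proposed solution.

A player may stay *in* or go *out*. Both going out is a stage equilibrium with payoff zero, and it serves as the retreat. A player who goes out may bet on a test statistic. Staying in is therefore optimal only if every test has conditional mean zero. The tests will force the reports to be the end of an honest relay whose two words match.

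### 3.2. Actions, tests and payoffs

Signals and reports lie in $\{\pm1\}^5$. For $S\subseteq\{1,\dots,5\}$, put $\chi_S(x)=\prod_{i\in S}x_i$. There are sixteen subsets with at least three elements. Fix fifteen distinct ones and name them
$$A,\ B,\ C,\ H,\ S_0,\dots,S_{10}.$$
Let $\rho_i=(4+i)/100$ for $1\le i\le5$, and let $\lambda=10^{-3}$.

Suppose a player reports $x$ and the opponent reports $y$. Write $X_S=\chi_S(x)\chi_S(y)$. The *score* is
$$s(x,y)=\sum_{i=1}^5(x_iy_i-\rho_i)+X_C,\qquad |s|\le7 .$$
The player's ten *tests* are
$$\varphi_i=\frac{y_i-\rho_ix_i}{4}\quad(1\le i\le5),\qquad \varphi_{4+i}=y_1y_i\quad(2\le i\le5),\qquad \varphi_{10}=\chi_H(y).$$
There is also a *word test*,
$$\varphi_*=\operatorname{val}(P_0)+\theta^{|P_0|}X_A-\operatorname{val}(Q_0)-\theta^{|Q_0|}X_B .$$
We have $|\varphi_j|\le1$ and $|\varphi_*|\le5\theta$.

An action has three parts:

- A *letter* in $\{0,\dots,k\}$. Letter $0$ requests a restart.
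- A report in $\{\pm1\}^5$.
- A *stance*, which is either *in*, or *out* with a *bet* $\psi\in\{0,\pm\varphi_1,\dots,\pm\varphi_{10},\pm\varphi_*\}$.

The player's payoff is as follows.

| | opponent in | opponent out |
|---|---|---|
| in | $1+s(x,y)$ | $-1$ |
| out with bet $\psi$ | $1+s(x,y)+\psi(x,y)$ | $0$ |

All payoffs lie in $[-9,9]$. Both players staying out forever is an equilibrium in every sense considered here, with payoff $(0,0)$.

### 3.3. The signals

Let player 1 choose letter $\ell$ and report $x$, and let player 2 choose letter $\ell'$ and report $y$. The signals have distribution
$$q(u,v)=2^{-10}\Big(1+\sum_{R,S\ne\emptyset}M(R,S)\,\chi_R(u)\chi_S(v)\Big).$$
We always have $M(\{i\},\{i\})=\rho_i$. The only other entries that can be nonzero are these, where $1\le j\le10$:

| entry | $\ell\ne\ell'$ | $\ell=\ell'=0$ | $\ell=\ell'\ge1$ |
|---|---|---|---|
| $M(A,A)$ | $0$ | $0$ | $\operatorname{val}(P_\ell)+\theta^{\lvert P_\ell\rvert}X_A$ |
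| $M(B,B)$ | $0$ | $0$ | $\operatorname{val}(Q_\ell)+\theta^{\lvert Q_\ell\rvert}X_B$ |
| $M(C,C)$ | $-\lambda$ | $0$ | $\lambda\,s(x,y)$ |
| $M(S_0,H)$, $M(H,S_0)$ | $\theta$ | $0$ | $0$ |
| $M(S_j,H)$ | $0$ | $0$ | $\theta\,\varphi_j(x,y)$ |
| $M(H,S_j)$ | $0$ | $0$ | $\theta\,\varphi_j(y,x)$ |

The absolute values of the tabulated entries sum to at most $7\lambda+30\theta<0.01$, and $\sum_i\rho_i=0.35$. So $q$ is a rational distribution with full support. It depends neither on the stances nor on the start pair. Both of its marginals are uniform, whatever the actions.

### 3.4. What a player can infer

Fix any strategy profile. Let $u_t,v_t$ be the signals, $x_t,y_t$ the reports, and $M_t$ the matrix at stage $t$. Let $\mathcal U_t$ be generated by player 1's seed and $u_1,\dots,u_{t-1}$. Define $\mathcal V_t$ similarly for player 2, and let $\mathcal F_t$ be generated by both.

Write $\mathbb E_1$ for conditional expectation given player 1's seed and entire signal sequence, and $\mathbb E_2$ for its counterpart. Write $\|\cdot\|$ for the $L^2$ norm.

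**Lemma 2** *If $Z$ is integrable and $\mathcal F_t$-measurable, then $\mathbb E_1Z=\mathbb E[Z\mid\mathcal U_t]$. Moreover, for $S\neq\emptyset$,*
$$\mathbb E_1\big[Z\chi_S(v_t)\big]=\sum_{R\ne\emptyset}\chi_R(u_t)\,\mathbb E_1\big[Z\,M_t(R,S)\big].\tag{1}$$
*The symmetric statements hold for player 2.*

**Proof**: Each $u_t$ is uniform and independent of $\mathcal F_t$. Hence $(u_t,u_{t+1},\dots)$ is independent of $\mathcal F_t$, which gives the first claim. By that claim, the left side of (1) is the conditional expectation given $\mathcal U_t$ and $u_t$. Condition first on $\mathcal F_t$ and $u_t$, which replaces $\chi_S(v_t)$ by $\sum_RM_t(R,S)\chi_R(u_t)$. Then use the independence of $u_t$ from $\mathcal F_t$. ∎

In particular, for $i\ne i'$ and $S\in\{A,B,C\}$,
$$\mathbb E_1v_{t,i}=\rho_iu_{t,i},\qquad \mathbb E_1[v_{t,i}v_{t,i'}]=0,\qquad \mathbb E_1\chi_S(v_t)=\chi_S(u_t)\,\mathbb E_1M_t(S,S),\tag{2}$$
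and
$$\mathbb E_1\chi_H(v_t)=\sum_{j=0}^{10}\chi_{S_j}(u_t)\,\mathbb E_1M_t(S_j,H).\tag{3}$$

The terms of (3) are orthogonal. So the single test $\varphi_{10}$, applied to $v_t$, checks all the tests of stage $t$ at once, including $\varphi_{10}$ itself. This is how ten tests control arbitrarily many stages.

### 3.5. The strategy skeleton

The strategy takes a solution $\ell_1,\ell_2,\dots$ and a schedule $(n_e,N_e)_{e\ge1}$.

RELAY()

1. **for each** epoch $e=1,2,\dots$ {
2. &emsp;play (letter $0$, report $(1,\dots,1)$, out with bet $0$)
3. &emsp;$z:=$ the signal just received
4. &emsp;**for** $j=n_e$ **down to** $1$ {
5. &emsp;&emsp;play (letter $\ell_j$, report $z$, out with bet $0$)
6. &emsp;&emsp;$z:=$ the signal just received }
7. &emsp;**repeat** $N_e$ **times**
8. &emsp;&emsp;play (letter $0$, report $z$, in), leaving $z$ unchanged }

We call the stages of lines 2 and 5 *building stages*, and those of line 8 *earning stages*.

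### 3.6. Valid schedules

For a finite solution of length $n$, we use a single epoch with $n_1=n$ and $N_1=\infty$. An infinite solution can only be approximated in any one epoch, so the epochs must grow.

**Definition 4** *A schedule for an infinite solution is* valid *if $n_e\to\infty$ and $n_{e+1}/N_e\to0$.*

For example, $n_e=e$ and $N_e=e^2$ is valid. Under a valid schedule the building stages have density zero. Also,
$$|\operatorname{gap}(\ell_1,\dots,\ell_{n_e})|\le3\theta^{n_e}\to0,\tag{4}$$
because the two words are prefixes of one infinite word and have length at least $n_e$.

## 4. A solution makes $(1,1)$ an equilibrium payoff

A player could lie in a building stage and later bet on the resulting error. We show that the relayed score always takes away at least as much as the bet can win.

**Theorem 1** *If the instance has a solution, then $(1,1)\in E_\infty$. If it has a finite solution of length $n$, then $\delta^{n+1}(1,1)\in E_\delta$ for all $\delta$, and $\big(1-\frac{n+1}{T}\big)(1,1)\in E_T$ for all $T>n$.*

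**Proof**: By symmetry, it suffices to let player 2 follow RELAY while player 1 plays arbitrarily. The proof has two parts. We first track the errors through the building stages of one epoch, and then bound the payoffs.

Let $n=n_e$, and renumber the building stages of the epoch $0,\dots,n$. Put
$$\alpha_j=\operatorname{val}(P_{\ell_{n-j+1}}\cdots P_{\ell_n}),\qquad \beta_j=\operatorname{val}(Q_{\ell_{n-j+1}}\cdots Q_{\ell_n}),$$
with $\alpha_0=\beta_0=0$. Define three errors and a penalty:
$$e^A_j=\mathbb E_1M_j(A,A)-\alpha_j,\qquad e^B_j=\mathbb E_1M_j(B,B)-\beta_j,$$
$$e^H_j=\mathbb E_1\chi_H(v_j),\qquad D_j=-\mathbb E_1M_j(C,C).$$
Each error is at most $11\theta$ in absolute value, and $|D_j|\le7\lambda$.

Consider a later stage at which player 2 reports $v_j$ and player 1 reports $x$. Player 1's actions are determined by the information on which $\mathbb E_1$ conditions. So (2) gives two cases.

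- *Truthful report, $x=u_j$.* Then $\mathbb E_1s=-D_j$, $\mathbb E_1X_A=\alpha_j+e^A_j$ and $\mathbb E_1X_B=\beta_j+e^B_j$. Also $\mathbb E_1\varphi_i=0$ for $i\le9$, and $\mathbb E_1\varphi_{10}=e^H_j$.
- *False report, $x\ne u_j$.* Then $\mathbb E_1s\le-2\rho_1+7\lambda<-0.09$. Every bet $\psi$ has $|\mathbb E_1\psi|\le\rho_5/2=0.045$.

We claim that for $0\le j\le n$,
$$\max\big(|e^A_j|,|e^B_j|,|e^H_j|\big)\le D_j/2,\tag{5}$$
and that all four quantities vanish if player 1 follows RELAY. We use induction on $j$, with four cases for player 1's action at stage $j$.

- If $j=0$ and the letter is $0$, all four quantities vanish, whatever happened in earlier epochs.
- If the letter differs from player 2's, then $D_j=\lambda>22\theta$.
- If $j\ge1$, the letter is correct and the report is false, then $D_j\ge0.09\lambda>22\theta$.
- If $j\geq1$, the letter $\ell$ is correct and the report is truthful, then the table and (3) give
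$$D_j=\lambda D_{j-1},\quad e^A_j=\theta^{|P_\ell|}e^A_{j-1},\quad e^B_j=\theta^{|Q_\ell|}e^B_{j-1},\quad |e^H_j|=\theta|e^H_{j-1}| .$$

In the second and third cases, (5) follows from the bound $11\theta$. In the fourth it is inherited from $j-1$, since $\theta\le\lambda$. This proves the claim.

We turn to payoffs. In a building stage player 2 is out. Player 1 therefore gets at most $0$, and gets exactly $0$ by following RELAY.

In an earning stage player 2 is in and reports $v_n$. Let $\gamma_e=|\operatorname{gap}(\ell_1,\dots,\ell_n)|$. A false report gives player 1 a conditional expected payoff of at most $1-0.09+0.045<1$. With a truthful report, (5) gives
$$|\mathbb E_1\varphi_*|\le\gamma_e+\theta\big(|e^A_n|+|e^B_n|\big)\le\gamma_e+D_n ,$$
and every other bet has conditional mean at most $D_n/2$. The conditional expected payoff is then at most
$$1-D_n+(\gamma_e+D_n)=1+\gamma_e .$$
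Following RELAY gives exactly $1$.

Thus, against RELAY, no strategy does better than RELAY at any building stage, or better by more than $\gamma_e$ at any earning stage of epoch $e$.

For a finite solution, $\gamma_1=0$. The profile is then an exact equilibrium of every discounted and finitely repeated game, with the stated payoffs, and hence also a uniform equilibrium. For an infinite solution, take a valid schedule. The average payoff tends to $1$, and by (4) the average gain from deviating is bounded by a quantity tending to $0$. ∎

## 5. Without a solution, $(0,0)$ is the only equilibrium payoff

Here the players may use arbitrary strategies, and a report may depend on many earlier signals in a complicated way.

**Theorem 2** *If the instance has no solution, then $E_\infty=\{(0,0)\}$. If it has no finite solution, then $E_\delta=E_T=\{(0,0)\}$ for all $\delta$ and $T$.*

We first bound the correlation that the players can build. We then show that reports which pass the tests are copies of earlier signals, and trace these copies backward. Lemmas 3–5 hold for every strategy profile.

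### 5.1. The correlation available to the players

**Lemma 3** *Let $f\in L^2(\mathcal U_t)$ and $h\in L^2(\mathcal V_t)$.*

*(a) If $\mathbb Ef=0$, then $|\mathbb E[fh]|\le0.09\,\|f\|\|h\|$.*

*(b) If $f$ is also orthogonal to every $u_{p,i}$ with $p<t$, then $|\mathbb E[fh]|\le0.01\,\|f\|\|h\|$.*

*(c) If $I$ and $J$ are indicators measurable with respect to $\mathcal U_t$ and $\mathcal V_t$, respectively, then*
$$\min\{\Pr(I=0),\Pr(I=1)\}\le4\Pr(I\ne J).$$

**Proof**: Expand $f$ orthogonally as
$$f=f_0+\sum_{p<t}\sum_{R\ne\emptyset}f_{p,R}\,\chi_R(u_p),$$
where $f_0$ depends only on the seed and $f_{p,R}$ is $\mathcal U_p$-measurable. Expand $h$ in the same way. The seeds are independent, and each of $u_p,v_p$ is uniform given $\mathcal F_p$. So products of terms from different stages have mean zero. For $\mathbb Ef=0$ this leaves
$$\mathbb E[fh]=\sum_{p<t}\mathbb E\sum_{R,S}f_{p,R}\,M_p(R,S)\,h_{p,S}.\tag{6}$$
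Every $M_p$ is block diagonal. Its block on singletons is $\operatorname{diag}(\rho_i)$, and its other block has operator norm at most $0.01$. Cauchy–Schwarz now gives (a).

In case (b), $\mathbb Ef_{p,\{i\}}=\mathbb E[fu_{p,i}]=0$. By (a), the singleton term $\rho_i\,\mathbb E[f_{p,\{i\}}h_{p,\{i\}}]$ is at most $0.09^2\|f_{p,\{i\}}\|\|h_{p,\{i\}}\|$ in absolute value. Since $0.09^2<0.01$, Cauchy–Schwarz in (6) gives (b).

For (c), part (a) gives
$$\Pr(I\ne J)\ge\operatorname{Var}(I-J)\ge0.91\,(\operatorname{Var}I+\operatorname{Var}J).$$
The minimum in (c) is at most $2\operatorname{Var}I$. ∎

### 5.2. Passing the tests forces a relay

Say that stage $t$ *passes within $\xi$* if, for all $1\le j\le10$,
$$\|\mathbb E_1\varphi_j(x_t,y_t)\|\le\xi\quad\text{and}\quad\|\mathbb E_2\varphi_j(y_t,x_t)\|\le\xi .$$

**Lemma 4** *For every $\eta>0$ there is $\xi>0$, independent of the profile and of $t$, with the following property. If stage $t$ passes within $\xi$, then there are a stage $p<t$, signs $\sigma_1,\dots,\sigma_5$ and a letter $\ell$ such that:*

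*(a) with probability at least $1-\eta$, $x_{t,i}=\sigma_iu_{p,i}$ and $y_{t,i}=\sigma_iv_{p,i}$ for all $i$;*

*(b) with probability at least $1-\eta$, both players choose letter $\ell$ at stage $p$;*

*(c) if $\ell\ne0$, then stage $p$ passes within $\eta$.*

**Proof**: We write $o(1)$ for quantities that tend to $0$ with $\xi$, uniformly over profiles and stages.

*Each reported bit copies one signal bit.* Fix $i$, and put $x=x_{t,i}$ and $y=y_{t,i}$. Consider the self-adjoint operator $K=\mathbb E_1\mathbb E_2$ on $L^2(\mathcal U_t)$. It fixes constants. By (2) and its mirror image, it multiplies $u_{p,j}$ by $\rho_j^2$. On the orthogonal complement of these functions, which is invariant, its norm is at most $10^{-4}$ by Lemma 3(b).

Let $L$ be the span of $\{u_{p,i}:p<t\}$. It follows that the spectrum of $K$ on $L^\perp$ is at distance at least $10^{-3}$ from $\rho_i^2$.

The test $\varphi_i$ for the two players gives
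$$\|\mathbb E_1y-\rho_ix\|\le4\xi,\qquad\|\mathbb E_2x-\rho_iy\|\le4\xi .\tag{7}$$
Hence $\|Kx-\rho_i^2x\|\le8\xi$. The projection $f=\sum_pc_pu_{p,i}$ of $x$ onto $L$ therefore satisfies $\|x-f\|\le8000\,\xi$. In particular, $1-o(1)\le\sum_pc_p^2\le1$.

Put $Z=f^2-1=(f-x)(f+x)$. Then $\mathbb E|Z|\le2\|f-x\|=o(1)$. The even moments of a sum of independent signs are at most the Gaussian ones, so $\mathbb EZ^4\le1+\mathbb Ef^8\le106$. Hölder's inequality gives
$$2\Big[\Big(\sum_pc_p^2\Big)^2-\sum_pc_p^4\Big]=\operatorname{Var}(f^2)\le\mathbb EZ^2\le(\mathbb E|Z|)^{2/3}(\mathbb EZ^4)^{1/3}=o(1).$$
Thus $\max_pc_p^2\ge\sum_pc_p^4=1-o(1)$. Since $c_p=\mathbb E[xu_{p,i}]$, there are $p_i<t$ and a sign $\sigma_i$ with $\|x-\sigma_iu_{p_i,i}\|=o(1)$. By (7) and the mirror image of (2), also $\|y-\sigma_iv_{p_i,i}\|=o(1)$.

*All five bits come from one stage.* For $i\ge2$, the test $\varphi_{4+i}$ now gives
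$$\|\mathbb E_1[v_{p_1,1}v_{p_i,i}]\|=o(1).$$
Suppose $p_1\ne p_i$. Apply (1) at the later of the two stages, and then (2). The conditional expectation equals $\rho_1\rho_iu_{p_1,1}u_{p_i,i}$, whose norm is $\rho_1\rho_i$. This is impossible for small $\xi$. So all the $p_i$ equal one stage $p$, and (a) follows.

*That stage passes as well.* By (a), the test $\varphi_{10}$ gives $\|\mathbb E_1\chi_H(v_p)\|=o(1)$. In (3), the coefficients $\mathbb E_1M_p(S_j,H)$ are $\mathcal U_p$-measurable, and $u_p$ is uniform and independent of $\mathcal U_p$. Therefore
$$\sum_{j=0}^{10}\|\mathbb E_1M_p(S_j,H)\|^2=\|\mathbb E_1\chi_H(v_p)\|^2=o(1).\tag{8}$$

The term $j=0$ shows that the two letters at stage $p$ differ with probability $o(1)$. Apply Lemma 3(c) to the indicators of each letter. Each letter is then chosen with probability $o(1)$ or $1-o(1)$. There are only $k+1$ letters, so (b) follows.

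If $\ell\ne0$, then $M_p(S_j,H)=\theta\varphi_j(x_p,y_p)$ for $j\ge1$, except on an event of probability $o(1)$. So (8) gives $\|\mathbb E_1\varphi_j(x_p,y_p)\|=o(1)$. The same argument applies to player 2, which proves (c). ∎

**Lemma 5** *For all $n\ge1$ and $\eta>0$ there is $\xi>0$, independent of the profile and of $t$, with the following property. If stage $t$ passes within $\xi$, then there is a sequence $\ell_1,\dots,\ell_m$ in $\{1,\dots,k\}$, with $0\le m\le\min(n,t-1)$, such that*
$$\big|\mathbb E\varphi_*(x_t,y_t)-\operatorname{gap}(\ell_1,\dots,\ell_m)\big|\le\eta+2\theta^n\,\mathbf 1\{m=n\}.$$

**Proof**: Let $\bar\alpha_t$ be the mean of $X_A$ at stage $t$, and let $p$ and $\ell$ be given by Lemma 4. The signs $\sigma_i$ cancel in $X_A$, so
$$\bar\alpha_t=\mathbb E[\chi_A(u_p)\chi_A(v_p)]+o(1)=\mathbb EM_p(A,A)+o(1).$$
By Lemma 4(b), this is $o(1)$ if $\ell=0$. Otherwise it is
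$$\operatorname{val}(P_\ell)+\theta^{|P_\ell|}\bar\alpha_p+o(1).$$
The mean of $X_B$ satisfies the same relations, with the same $p$ and $\ell$ and with $Q_\ell$ in place of $P_\ell$.

If $\ell\ne0$, stage $p$ passes within $o(1)$, and we repeat the argument there. We stop on meeting letter $0$ or on collecting $n$ nonzero letters. There are at most $n$ steps, so the total error is $o(1)$. The stages strictly decrease, so $m\le t-1$.

Now substitute into $\varphi_*$. If we stopped at letter $0$, we obtain the gap up to $o(1)$. Otherwise two remainders are left, each at most $\theta^n$ in absolute value. ∎

### 5.3. From incentives to tests

**Proof of Theorem 2**: Fix a profile. Let $r_t^i\ge0$ be the largest expected gain that player $i$ can obtain at stage $t$ by changing only the stance, as a function of the seed and past signals. Put $r_t=r^1_t+r^2_t$.

Stances do not affect signals, so a player can collect these gains at all stages simultaneously. Hence in an $\epsilon$-equilibrium the weighted average of the $r_t$ is at most $2\epsilon$.

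Let $I$ and $J$ indicate that players 1 and 2 are in at stage $t$. Replacing "in" by "out with bet $0$" gains $1$ when the opponent is out, and changes nothing otherwise. Thus $\Pr(I\ne J)\le r_t$. By Lemma 3(c), one of the following holds.

(i) $\Pr(I=J=0)\ge1-5r_t$. Then each expected payoff at stage $t$ is at most $45r_t$ in absolute value.

(ii) $\Pr(I=J=1)\ge1-5r_t$.

In case (ii), let $\varphi$ be one of player 1's tests or the word test. Player 1 can go out with the bet $\zeta\varphi$, where $\zeta\in\{\pm1\}$ is the sign of $\mathbb E_1\varphi$. This sign is $\mathcal U_t$-measurable by Lemma 2. The gain is $\zeta\varphi$ when $I=J=1$, and is at least $\zeta\varphi-19$ otherwise. Consequently
$$\mathbb E|\mathbb E_1\varphi|\le r_t+19\cdot5r_t=96r_t .$$
The same holds for player 2. All tests are bounded by $1$, so in case (ii)
$$\text{stage }t\text{ passes within }10\sqrt{r_t},\qquad|\mathbb E\varphi_*(x_t,y_t)|\le96r_t.\tag{9}$$

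Suppose there is no solution, and take $\Delta$ from Lemma 1. Apply Lemma 5 with $\eta=\Delta/4$ and with $n$ so large that $2\theta^n\le\Delta/4$. Every stage that passes within the resulting $\xi$ has $|\mathbb E\varphi_*|\ge\Delta/2$. By (9), there is therefore $r^*>0$, depending only on the instance, such that case (ii) is impossible when $r_t\le r^*$.

At every stage, then, each expected payoff is at most $\kappa r_t$ in absolute value, where $\kappa=\max(45,9/r^*)$. So every $\epsilon$-equilibrium of every $T$-stage game has payoffs at most $2\kappa\epsilon$ in absolute value. This gives $E_\infty=\{(0,0)\}$.

Finally, suppose there is no finite solution, and consider an exact equilibrium of a discounted or finitely repeated game. Then $r_t=0$ at every stage of positive weight. If case (ii) held at such a stage $t$, that stage would pass within $0$ and have $\mathbb E\varphi_*=0$. Lemma 5 with $n=t$ would give, for every $\eta>0$, a sequence of length less than $t$ with $|\operatorname{gap}|\le\eta$. There are finitely many such sequences, so one of them would be a finite solution. Hence case (i) always holds, and the payoff is $(0,0)$. ∎

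## 6. Equilibrium payoffs cannot be computed

We use the standard reduction from Turing machines to the modified Post correspondence problem (Hopcroft & Ullman, 1979, Section 8.5; for infinite solutions see also Ruohonen, 1985). For a deterministic machine that halts only by accepting or rejecting, it produces pairs $1,\dots,k$ of nonempty words that depend only on the machine. For input $w$, the start pair is $(\#,\ \#q_0w\#)$, where $q_0$ is the initial state. The resulting instance has:

- a finite solution, if the machine accepts $w$;
- an infinite solution but no finite one, if the machine runs forever;
- no solution, if the machine rejects $w$.

Indeed, the pairs copy a configuration while performing one move. So any solution spells out the run, with the $P$-word one configuration behind. It can catch up only through the erasing pairs of the accepting state. It cannot get past the rejecting state, which occurs in no $P_\ell$. Coding symbols by blocks of equal length over $\{1,2\}$ preserves all three statements.

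**Theorem 3** *There are fixed finite action sets, fixed sets of 32 signals, and a fixed rational signal distribution $q$ of full support, for which the following holds. Given rational stage payoffs in $[-9,9]$, no algorithm can distinguish*

*(a) games with $(1,1)\in E_\infty$ from games with $E_\infty=\{(0,0)\}$; or*

*(b) games in which $(1,1)$ is a limit of points of $E_\delta$ as $\delta\to1$, and of points of $E_T$ as $T\to\infty$, from games in which all these sets equal $\{(0,0)\}$.*

**Proof**: Fix a universal machine that accepts or rejects exactly when the program it simulates does. This fixes the pairs $1,\dots,k$, and hence the action sets and $q$. The input determines only the start pair, which enters only the payoffs, through $\varphi_*$. These payoffs are rational and computable from the input.

By Theorems 1 and 2, $E_\infty=\{(0,0)\}$ if the machine rejects, and $(1,1)\in E_\infty$ otherwise. Likewise, the first alternative of (b) holds if the machine accepts, and the second holds otherwise. Both rejection and acceptance are undecidable. ∎

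Three consequences follow.

- Membership in $E_\infty$ is undecidable. Player 1's best payoff in $E_\infty$ cannot be computed to within any error smaller than $1/2$.
- Even for this one signal structure, no first-order formula over the ordered field of reals, with rational coefficients, expresses membership in $E_\infty$ in terms of the stage payoffs. Such a formula could be decided by quantifier elimination (Tarski, 1951).
- The results hold for any number of players from two upward, by adding players who have a single action.

Under full support, every Nash equilibrium outcome of a discounted game is a sequential equilibrium outcome (Sekiguchi, 1997; Mailath & Samuelson, 2006, Chapter 12). So the discounted part of (b) holds for sequential equilibria too.

## 7. Conclusions

Equilibrium payoffs of repeated games with signals have been characterized for special signal structures and for players with a mediator. We showed that these results have no effective extension to Nash equilibrium with general signals. Two players and one fixed signal structure already make the equilibrium payoffs impossible to compute or approximate.

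The reason is that correlation between private histories can serve as memory, although the game has no state. Tests keep the players from tampering with that memory. Restarts and growing epochs, as in AWESOME, turn a computation that never ends into a uniform equilibrium.

## 8. Future research

Our signal structure is not generic, which is consistent with the known folk theorems. It would be valuable to locate the boundary between the two kinds of result.

One question is whether the two-player problem remains undecidable with deterministic signals, or with random signals and observed payoffs. Our argument relies on the players' inability to communicate, so these cases need a different substitute for Lemma 3. A second question concerns refinements: staying in is weakly dominated in our stage game, and we do not know whether this can be avoided. A third is size. Our games have $768(k+1)$ actions per player, and games with very few actions and signals may still admit a characterization.
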